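\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\NIL}{NIL}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\colim}{colim}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NA}{\mathrm{NA}^{\fd}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\pco}{^{\wedge}_p}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
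\newtheorem{Le}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{De}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Two short proofs for the A-theoretic nil-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Grunewald, Klein and Macko
on the nil-terms $\NA_\pm(X)$. The first says that their homotopy groups
are trivial or not finitely generated. We reduce it to the fact that
the coefficient of $t$ in a polynomial is not changed by adding
multiples of $t^n$, for $n \geq 2$.

The second determines $\NA_\pm(\ast)$ at an odd prime $p$, with its
Verschiebung operations, up to dimension $4p-7$. We read it off from one
row of a Serre spectral sequence, without topological cyclic homology,
and extend it to dimension $4p-5$. We also correct the direction of a
map in its original statement.
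\end{abstract}

\maketitle

\section{Introduction}

The nil-terms of a space $X$ are the last two factors in the
decomposition
\[
A^{\fd}(X \times S^1) \simeq A^{\fd}(X) \times BA^{\fd}(X) \times
\NA_+(X) \times \NA_-(X)
\]
of finitely dominated $A$-theory \cite{HKV}. Their counterparts for a
ring $R$ are the groups $\NK_i(R) = K_i(R[t])/K_i(R)$. An argument of
Farrell \cite{Far} shows that these groups vanish as soon as they are
finitely generated. Grunewald, Klein and Macko \cite{GKM} proved the
same for spaces, and they calculated the nil-terms of a point in a
range. The purpose of this paper is to simplify the proofs of both
results. The first is \cite[Theorem 1.1]{GKM}:

\begin{Th} \label{infinite}
Let $X$ be a space and $i \geq 0$. Let $H$ be the group $\pi_i
\NA_\pm(X)$, or its $p$-primary subgroup for a prime $p$. If $H$ is
finitely generated, then $H = 0$.
\end{Th}

Farrell's argument, which we keep, needs Frobenius and Verschiebung
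operations with $F_n V_n = n$, and it needs every element to be killed
by suitable Frobenius operations. The second point is the delicate one,
because the endomorphisms involved are nilpotent only up to homotopy.
In \cite{GKM} it is derived from a filtration of the nil-category of
Klein and Williams \cite{KW} by nilpotency degree. The closest later
work is that of Sosnilo \cite{Sos}, who constructs a filtration for
stable $\infty$-categories and uses it to obtain a continuous action of
Witt vectors on the nil-terms.

We need no such filtration, no coherent choice of null homotopies, and
no comparison between different definitions of the operations. We check
that $F_n$ kills \emph{one morphism} in a homotopy category (Lemma
\ref{key}). The telescope of $F_n$ is then the category of modules
without an endomorphism, and the required vanishing follows because
$K$-theory commutes with telescopes. Only three formal properties of
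$K$-theory are quoted. In particular the theorem of \cite{KW} is not
assumed.

For the second result, let $\NN_\times = \{1,2,\ldots\}$ act on the
nil-terms by the Verschiebung operations. We regard the nil-terms as
connective spectra, and write $S^1(n)$ for a circle labelled by $n$.

\begin{Th} \label{calculation}
Let $p$ be an odd prime.
\begin{enumerate}
\item There is a $(4p-4)$-connected map
\[
\NA_\pm(\ast)\pco \lra P := \bigvee_{n \in \NN_\times} \Sigma^{2p-2}
\HH\FF_p \wedge S^1(n)_+ .
\]
Thus for $i \leq 4p-5$ we have
\[
\pi_i \NA_\pm(\ast)\pco \cong
\begin{cases}
\bigoplus_{n \in \NN_\times} \FF_p\{\beta_n\} & i = 2p-2, \\
\bigoplus_{n \in \NN_\times} \FF_p\{\gamma_n\} & i = 2p-1, \\
0 & \text{otherwise,}
\end{cases}
\]
where $\beta_n$ and $\gamma_n$ generate the homotopy groups of the
$n$-th summand of $P$.
\item The generators can be chosen so that the
$\ZZ_p[\NN_\times]$-module structure is
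\[
V_n \beta_m = \beta_{nm}, \qquad V_n \gamma_m = n \cdot \gamma_{nm}.
\]
\end{enumerate}
\end{Th}

This is \cite[Theorem 1.2]{GKM} with two changes. The range there ends
at $4p-7$. Moreover the map is written there with source $P$, although
the proof supplies a zigzag of highly connected maps. Theorem
\ref{calculation} does give a map with source $P$, even an equivalence,
if the nil-term is replaced by its $(4p-5)$-th Postnikov section. We
show in Proposition \ref{direction} that without truncation there is no
$(4p-7)$-connected map in that direction. So this change is necessary.

The proof in \cite{GKM} combines Dundas' theorem on relative topological
cyclic homology, a connectivity estimate for that functor, the
B\"okstedt--Madsen approximation of $\SS \ra \HH\ZZ$ by $\SS[SG] \ra
\SS$, and Goodwillie's description of relative $A$-theory by free loop
spaces. Hesselholt's complementary calculation at the prime $2$
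\cite{Hes} also goes through topological cyclic homology. We use none of
these tools. We return instead to the spectral sequence method by which
Waldhausen \cite{Wal78}, \cite{Wal79} and Kassel \cite{Kas} studied
stable $K$-theory, and observe that the spectral sequence has just one
row in the whole range in question. That row is identified by the
theorem of Dundas and McCarthy \cite{DM} for discrete rings, which is
itself one of the inputs to Dundas' theorem.

\smallskip
\noindent\textbf{Organization.} Section \ref{sec:prelim} lists the
properties of $K$-theory that we quote and describes the nil-terms by a
nil-category. Theorem \ref{infinite} is proved in section
\ref{sec:operations} and Theorem \ref{calculation} in section
\ref{sec:calculation}. These two proofs are independent. Section
\ref{sec:direction}, which is needed for neither, justifies the
correction mentioned above.

\section{Preliminaries} \label{sec:prelim}

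\subsection{K-theory}

Categories are $\infty$-categories, and an $\SS$-algebra is an
associative ring spectrum. We write $\sQ^c$ for the compact objects of a
category $\sQ$, and $\Perf(R) = \Mod(R)^c$ for the perfect modules over
an $\SS$-algebra $R$. Let $K$ denote non-connective $K$-theory of small
idempotent complete stable categories, and put $K(R) = K(\Perf(R))$. We
use the following standard properties \cite{BGT}. The form of the last
one comes from \cite[Theorem 2.1]{Nee}.

\begin{itemize}
\item[(K1)] \emph{Additivity.} A cofiber sequence $f' \ra f \ra f''$ of
exact functors gives $K(f) \simeq K(f') + K(f'')$.
\item[(K2)] \emph{Continuity.} $K$ commutes with filtered colimits.
\item[(K3)] \emph{Localization.} Let $\sQ$ be a compactly generated
stable category and $\sN \subset \sQ^c$ a thick subcategory. Let
$\sN^\perp \subset \sQ$ consist of the objects which receive only zero
maps from $\sN$. The inclusion of $\sN^\perp$ has a left adjoint $L$,
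which preserves compact objects and gives a cofiber sequence
\[
K(\sN) \lra K(\sQ^c) \xrightarrow{\;L\;} K((\sN^\perp)^c).
\]
\end{itemize}

\subsection{Nil-terms}

Write $\NN = \{1,t,t^2,\ldots\}$ for the free monoid on $t$, and $R[t] =
R \wedge \NN_+$, where the subscript adds a base point. Let $\NK(R)$ be
the cofiber of the split injection $K(R) \ra K(R[t])$. Let $\varphi_n$
be the endomorphism of $R[t]$ given by $t \mapsto t^n$.

Suppose that $X$ is connected, with loop group $G$. The nil-terms are
defined in \cite{HKV} as the complement of $A^{\fd}(\ast,G)$ in
$A^{\fd}(\ast,G \times \NN)$; see \cite[Lemma 4.5 and page 51]{HKV}. The
sign only records whether the generator of $\NN$ is called $t$ or
$t^{-1}$. Now $A^{\fd}(\ast,M) \simeq \Omega^\infty K(\SS[M])$,
naturally in the monoid $M$ \cite[2.2]{Wal85}, \cite{DGM}. Hence
\begin{equation} \label{dictionary}
\NA_\pm(X) \simeq \Omega^\infty \NK(\SS[G]).
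\end{equation}
The Verschiebung operation in Theorem \ref{calculation} is by definition
the map induced by $\varphi_n$. For a disconnected space the homotopy
groups of the nil-terms are the direct sums of those of the components.

\begin{De}
Let $E = R[t]/t$ be the module $R$ with $t$ acting as zero. Let
$\NIL(R)$ be the thick subcategory of $\Mod(R[t])$ generated by $E$. The
forgetful functor $u \colon \NIL(R) \ra \Perf(R)$ has a section $z$,
which lets $t$ act as zero. Put
\[
\Nil_i(R) = \ker\big(u_\ast \colon K_i(\NIL(R)) \ra K_i(R)\big).
\]
\end{De}

The next statement is known: see \cite{Gra} for rings, \cite{KW} for
spaces, and \cite{Sos}, \cite{LT}, \cite{KK} in general. We include a
proof for completeness. It is the classical projective line argument,
with the projective line replaced by Beilinson's quiver \cite{Bei}, and
it is close to the method of Land and Tamme \cite{LT}.

\begin{Pro} \label{nil}
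For every $\SS$-algebra $R$ and $i \in \ZZ$ we have $\NK_{i+1}(R) \cong
\Nil_i(R)$.
\end{Pro}

\begin{proof}
Let $\sQ$ be the category of diagrams $Y = (a,b \colon Y_0 \rra Y_1)$ of
$R$-modules. The functors $Y_0$ and $Y_1$ are corepresented by $G_0 = (R
\rra R \vee R)$ and $G_1 = (0 \rra R)$, which are therefore compact
generators. The natural cofiber sequence
\begin{equation} \label{filtration}
(0 \rra Y_1) \lra Y \lra (Y_0 \rra 0)
\end{equation}
shows that $\sQ^c$ consists of the diagrams of perfect modules.

An $R[t]$-module is an $R$-module with an endomorphism $f$. So the
functors $j_a(f) = (\id,f)$ and $j_b(f) = (f,\id)$ identify $\Mod(R[t])$
with the full subcategories of $\sQ$ on which $a$, respectively $b$, is
an equivalence. The object $j_a E = (\id,0 \colon R \rra R)$ is the
cofiber of the map $G_1 \ra G_0$ which corepresents $b$. Hence $j_a E$
corepresents the fiber of $b$. For $\sN = j_a \NIL(R)$ this means that
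$\sN^\perp = j_b \Mod(R[t])$, and (K3) gives a cofiber sequence
\[
K(\NIL(R)) \xrightarrow{\;j_a\;} K(\sQ^c) \xrightarrow{\;L\;} K(R[t]).
\]

Divide the second and third terms by the copy of $K(R)$ which comes from
the diagrams $(0 \rra Y_1)$. By (K1) and (\ref{filtration}) the second
term becomes $K(R)$, via $Y \mapsto Y_0$. By adjunction $L(0 \rra Y_1) =
Y_1[t]$, so the third term becomes $\NK(R)$. Thus $\NK(R)$ is the
cofiber of the split surjection $K(u)$.
\end{proof}

\section{Frobenius and Verschiebung Operations} \label{sec:operations}

In this section we prove Theorem \ref{infinite}. The operations are
needed on the nil-category only. We fix an $\SS$-algebra $R$ and an
integer $n \geq 2$.

\begin{De}
The \emph{Frobenius} $F_n$ and the \emph{Verschiebung} $V_n$ are the
endofunctors of $\Mod(R[t])$ given by restriction and by extension of
scalars along $\varphi_n$.
\end{De}

\begin{Le} \label{identity}
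The functors $F_n$ and $V_n$ induce endomorphisms of $\Nil_i(R)$, and
these satisfy $F_n V_n = n$.
\end{Le}

\begin{proof}
We have $F_n E = E$, and $V_n E = R[t]/t^n$ is an iterated extension of
$n$ copies of $E$. So both functors preserve $\NIL(R)$. As a set with
two-sided action of $\varphi_n(\NN)$, the monoid $\NN$ is a disjoint
union of $n$ copies of $\varphi_n(\NN)$. Hence $F_n V_n \simeq \vee^n
\id$. Finally $u F_n \simeq u$ and $u V_n \simeq u F_n V_n \simeq \vee^n
u$, so the kernel of $u_\ast$ is preserved.
\end{proof}

\begin{Le} \label{key}
Let $k \in \ZZ$ and let $h \colon E \ra \Sigma^k E$ be a map of
$R[t]$-modules. If $u(h) \simeq 0$, then $F_n(h) \simeq 0$.
\end{Le}

\begin{proof}
Let $c_j \colon R[t] \ra R$ take the coefficient of $t^j$. That is,
$c_j$ is the smash product of $R$ with the based map $\NN_+ \ra S^0$
which sends only $t^j$ to the non-base point. Consider the cofiber
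sequence
\[
R[t] \xrightarrow{\;t\;} R[t] \xrightarrow{\;c_0\;} E
\xrightarrow{\;\delta\;} \Sigma R[t].
\]
A map out of a free module is determined by its value on the generator.
Therefore $u(h) \simeq 0$ implies $h c_0 \simeq 0$, and so $h \simeq h'
\delta$ for some $h' \colon \Sigma R[t] \ra \Sigma^k E$. For the same
reason $h' \simeq z(r) \circ \Sigma c_0$, where $r \colon \Sigma R \ra
\Sigma^k R$ is the value of $h'$ on the generator. So it suffices to
show that $F_n$ kills the single map $\Sigma c_0 \circ \delta$.

Since $n \geq 2$, the based map defining $c_1$ sends all multiples of
$t^n$ to the base point. Hence $c_1$ is a module map $F_n R[t] \ra F_n
E$. We have $F_n(c_0) = c_1 \circ F_n(t)$, already on the level of based
$\NN$-sets. It follows that
\[
F_n(\Sigma c_0 \circ \delta) \simeq \Sigma c_1 \circ F_n(\Sigma t \circ
\delta) \simeq 0. \qedhere
\]
\end{proof}

\begin{Pro} \label{telescope}
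Every element of $\Nil_i(R)$ is killed by a power of $F_n$.
\end{Pro}

\begin{proof}
Because $u F_n \simeq u$, the functor $u$ extends to the telescope
\[
\sT = \colim \big( \NIL(R) \xrightarrow{F_n} \NIL(R) \xrightarrow{F_n}
\cdots \big).
\]
We claim that $u \colon \sT \ra \Perf(R)$ is an equivalence. As $F_n E =
E$, the object $E$ generates $\sT$ as a thick subcategory. Homotopy
classes of maps in $\sT$ are the colimits of those in the stages. So the
map
\[
u \colon [E,\Sigma^k E]_{\sT} \lra [R,\Sigma^k R]_{\Perf(R)}
\]
is injective for all $k$ by Lemma \ref{key}. It is surjective thanks to
the section $z$. Thus $u$ is fully faithful on $\sT$. The section also
shows that it is essentially surjective, which proves the claim.

By (K2), $u_\ast$ identifies the colimit of $K_i(\NIL(R))$ along $F_n$
with $K_i(R)$. An element of $\Nil_i(R)$ therefore vanishes in this
colimit, and hence at a finite stage.
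\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
A summand of a finitely generated abelian group is finitely generated,
so we may assume that $X$ is connected. By (\ref{dictionary}) and
Proposition \ref{nil} we can identify $H$ with $\Nil_{i-1}(\SS[G])$ or
with its $p$-primary subgroup. In either case $F_n$ and $V_n$ preserve
$H$. If $H$ is finitely generated, Proposition \ref{telescope} gives a
$k$ with $F_n^k H = 0$. By Lemma \ref{identity},
\[
n^k H = F_n^k V_n^k H \subset F_n^k H = 0.
\]
Taking $n = 2$ and $n = 3$ we conclude that $H = 0$.
\end{proof}

\begin{Rem}
The proof applies to $\NK_i(R)$ for every $\SS$-algebra $R$ and every $i
\in \ZZ$, and with $K$ replaced by any functor to spectra satisfying
(K1)--(K3).
\end{Rem}

\section{A calculation via Stable K-theory} \label{sec:calculation}

We now prove Theorem \ref{calculation}. Let $p$ be an odd prime and put
$q = 2p-2$. All we need to know about the stable stems is that
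\begin{equation} \label{stems}
\pi_{q-1}(\SS)_{(p)} = \FF_p\{\alpha_1\}, \qquad \pi_j(\SS)_{(p)} = 0
\quad \text{for all other } 0 < j < 2q-1,
\end{equation}
see \cite[Chapter XIII]{Tod}.

For a connective $\SS$-algebra $A$, let $B\GL(A)$ be the colimit of the
classifying spaces of the monoids of self-equivalences of the modules
$\vee^m A$. Then
\[
\Omega^\infty K(A) \simeq K_0(\pi_0 A) \times B\GL(A)^+,
\]
see \cite[2.2]{Wal85}, \cite{DGM}. Write $\Mat(N)$ for the infinite
matrices over $N$ with finitely many non-zero entries. The fundamental
group of $B\GL(A)$ is $\GL(\pi_0 A)$. It acts by conjugation on the
groups $\pi_j B\GL(A) = \Mat(\pi_{j-1} A)$, $j \geq 2$.

For a discrete monoid $\Gamma$, let $\Phi(\Gamma)$ be the homotopy fiber
of the linearization map $B\GL(\SS[\Gamma])^+ \ra B\GL(\ZZ[\Gamma])^+$.
It is a connected infinite loop space. We determine its homotopy groups
in terms of ordinary Hochschild homology over $\FF_p$.

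\begin{Pro} \label{fiber}
For $j < 2q$ there are isomorphisms, natural in $\Gamma$,
\[
\pi_j \Phi(\Gamma)_{(p)} \cong \Hoch_{j-q}(\FF_p[\Gamma]).
\]
\end{Pro}

For a discrete ring $B$, let $\Psi(B)$ be the homotopy fiber of $B\GL(B)
\ra B\GL(B)^+$. This space is acyclic. The \emph{stable $K$-theory} of
$B$ with coefficients in a bimodule $N$ is $H_\ast(\Psi(B);\Mat(N))$,
where the local coefficients are given by conjugation \cite{Wal79},
\cite{Kas}. Recall also that $\THH(B;N)$ is the realization of the
cyclic bar construction $[k] \mapsto \HH N \wedge (\HH B)^{\wedge k}$.

\begin{Th}[Dundas--McCarthy] \label{DM}
For a discrete ring $B$ and a $B$-bimodule $N$ there is an isomorphism
$H_\ast(\Psi(B);\Mat(N)) \cong \THH_\ast(B;N)$, natural in the pair
$(B,N)$.
\end{Th}

This is proved in \cite{DM}; see \cite[13.3]{Lod} for the formulation
used here.

\begin{Le} \label{THH}
For $i < q$ we have $\THH_i(\ZZ[\Gamma];\FF_p[\Gamma]) \cong
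\Hoch_i(\FF_p[\Gamma])$, naturally in $\Gamma$.
\end{Le}

\begin{proof}
Linearization gives a map of cyclic bar constructions
\[
\HH\FF_p \wedge (\Gamma^{k+1})_+ = \HH\FF_p[\Gamma] \wedge
\SS[\Gamma]^{\wedge k} \lra \HH\FF_p[\Gamma] \wedge
\HH\ZZ[\Gamma]^{\wedge k}.
\]
The realization of the source has homotopy groups
$\Hoch_\ast(\FF_p[\Gamma])$. The cofiber is trivial for $k = 0$, and it
is $(q-1)$-connected for $k \geq 1$ by (\ref{stems}). Its realization is
therefore $q$-connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fiber}]
Write $\pi^s_\ast$ for reduced stable homotopy localized at $p$. By
Freudenthal's theorem, if $Y$ is a $(q-1)$-connected $p$-local space,
then $\pi_j Y \ra \pi^s_j Y$ is surjective for $j < 2q$ and bijective
for $j = q$.

Put $A = \SS[\Gamma]$, $B = \ZZ[\Gamma]$ and $N = \FF_p[\Gamma]$. Let
$W$ and $Z$ be the homotopy fibers of the maps from $B\GL(A)$ to
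$B\GL(B)$ and to $B\GL(B)^+$. There is a fibration sequence
\begin{equation} \label{fibration}
W \lra Z \lra \Psi(B).
\end{equation}
The map $Z \ra \Phi(\Gamma)$ is a pullback of the acyclic map $B\GL(A)
\ra B\GL(A)^+$, so $\pi^s_\ast Z \cong \pi^s_\ast \Phi(\Gamma)$.

The space $W$ is the universal cover of $B\GL(A)$. By (\ref{stems}), the
only non-zero homotopy group of $W_{(p)}$ below dimension $2q$ is
$\Mat(N)$, in dimension $q$. By Freudenthal's theorem the same is true
of the groups $\pi^s_\ast W$.

Since $\Psi(B)$ is acyclic, the fiber of $\Sigma^\infty Z_+ \ra
\Sigma^\infty \Psi(B)_+$ is $\Sigma^\infty Z$. The Serre spectral
sequence of (\ref{fibration}), taken relative to the base, thus has the
form
\[
E^2_{a,b} = H_a(\Psi(B);\pi^s_b W) \Longrightarrow \pi^s_{a+b} Z.
\]
Its only non-zero row with $b < 2q$ is $b = q$. Hence
\[
\pi^s_j \Phi(\Gamma) \cong H_{j-q}(\Psi(B);\Mat(N)) \cong
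\Hoch_{j-q}(\FF_p[\Gamma]) \qquad \text{for } j < 2q,
\]
by Theorem \ref{DM} and Lemma \ref{THH}.

In particular these groups vanish for $j < q$, so the simple space
$\Phi(\Gamma)_{(p)}$ is $(q-1)$-connected by the Hurewicz theorem.
Therefore $\pi_j \Phi(\Gamma)_{(p)} \ra \pi^s_j \Phi(\Gamma)$ is
surjective for $j < 2q$. It is split injective because $\Phi(\Gamma)$ is
an infinite loop space. Every step is natural in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{calculation}]
As $\ZZ$ is regular, $\NK_j(\ZZ) = 0$ for $j \geq 0$ \cite{Qui}. Hence
$\NK_j(\SS)$ is the cokernel of the split injection $\pi_j \Phi(1) \ra
\pi_j \Phi(\NN)$. Proposition \ref{fiber} gives
\[
\NK_j(\SS)_{(p)} \cong \Hoch_{j-q}(\FF_p[t]) / \Hoch_{j-q}(\FF_p)
\qquad \text{for } 0 \leq j < 2q = 4p-4,
\]
compatibly with the maps induced by $\varphi_n$. The Hochschild homology
of $\FF_p[t]$ is $\FF_p[t]$ in degree $0$, is $\FF_p[t]\,dt$ in degree
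$1$, and vanishes otherwise \cite[3.2.2]{Lod}. So the quotient has the
basis
\[
\beta_m = t^m, \qquad \gamma_m = t^{m-1}\,dt \qquad (m \geq 1).
\]
Substituting $t^n$ for $t$ gives $V_n \beta_m = \beta_{nm}$ and $V_n
\gamma_m = n \cdot \gamma_{nm}$.

By (\ref{dictionary}), the $(2q-1)$-th Postnikov section of
$\NA_\pm(\ast)_{(p)}$ has just two homotopy groups. They are
$\FF_p$-vector spaces in adjacent dimensions. The $k$-invariant
vanishes, since for odd $p$ the Steenrod algebra is zero in degree $2$.
The chosen bases therefore identify this Postnikov section with $P$, and
we have a map $\NA_\pm(\ast)_{(p)} \ra P$ with $(2q-1)$-connected fiber.
Completion at $p$ does not change $P$ and does not lower the
connectivity of the fiber. Both parts of the theorem follow.
\end{proof}

\section{The direction of the map} \label{sec:direction}

We keep the notation of section \ref{sec:calculation}. Since $q \leq
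4p-7$, a $(4p-7)$-connected map is surjective on $\pi_q$. The following
statement thus shows that the arrow in \cite[Theorem 1.2(1)]{GKM} has to
be reversed, or its target truncated.

\begin{Pro} \label{direction}
No map $P \ra \NA_\pm(\ast)\pco$, of spectra or of their underlying
spaces, is surjective on $\pi_q$.
\end{Pro}

\begin{proof}
For a finite connective spectrum $M$, let $T(M)$ be the free
$\SS$-algebra on $M$ and let $C(M)$ be the cofiber of $K(\SS) \ra
K(T(M))$. Let
\[
\tau \colon C(M) \lra D(M) = \colim_m \Omega^m C(\Sigma^m M)
\]
be the stabilization. The functor $D$ is reduced and excisive, so $D(M)
\simeq M \wedge D(\SS)$. We have $C(\SS) = \NK(\SS)$. For a connected
based finite complex $Y$, James' theorem gives a natural equivalence
$T(\Sigma^\infty Y) \simeq \SS[\Omega \Sigma Y]$. So $C(\Sigma^\infty
Y)$ is the reduced $A$-theory of $\Sigma Y$. Waldhausen's theorem that
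stabilized $A$-theory is stable homotopy \cite{Wal87} says that the
composite
\[
\Sigma^\infty \Sigma Y \lra C(\Sigma^\infty Y) \xrightarrow{\;\tau\;}
D(\Sigma^\infty Y)
\]
is an equivalence. Taking $Y = S^{q-1}$, we see that $D(\SS) \simeq
\Sigma\SS$ and that $\tau$ is split surjective for $M =
\Sigma^{q-1}\SS$. Naturality with respect to $\alpha_1 \colon
\Sigma^{q-1}\SS \ra \SS$ now gives an element $y \in \NK_q(\SS)$ with
$\tau(y) = \alpha_1 \in \pi_q(\Sigma\SS)$.

Suppose that a map as in the statement sends $x \in \pi_q P$ to the
image of $y$. Represent $\alpha_1$ by an element of order $p$ in
$\pi_{2q-1}(S^q)$. Since $px = 0$, the Toda bracket $\langle
x,p,\alpha_1 \rangle$ is defined in the space $\Omega^\infty P$. It lies
in $\pi_{2q} P = 0$. Mapping on by $\tau\pco$, we find that $\langle
\alpha_1,p,\alpha_1 \rangle$ contains zero. But this bracket has no
indeterminacy by (\ref{stems}), and it contains a generator of
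$\pi_{2q-1}(\SS)_{(p)} \cong \FF_p$ \cite[Chapter XIII]{Tod}. This is a
contradiction.
\end{proof}

\begin{thebibliography}{HKV$^+$01}

\bibitem[Bei78]{Bei}
A.~A. Beilinson.
\newblock Coherent sheaves on $\mathbf{P}^n$ and problems of linear algebra.
\newblock {\em Funct. Anal. Appl.}, 12:214--216, 1978.

\bibitem[BGT13]{BGT}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada.
\newblock A universal characterization of higher algebraic $K$-theory.
\newblock {\em Geom. Topol.}, 17(2):733--838, 2013.

\bibitem[DGM13]{DGM}
B.~I. Dundas, T.~G. Goodwillie, and R.~McCarthy.
\newblock {\em The local structure of algebraic $K$-theory}.
\newblock Springer, London, 2013.

\bibitem[DM94]{DM}
B.~I. Dundas and R.~McCarthy.
\newblock Stable $K$-theory and topological Hochschild homology.
\newblock {\em Ann. of Math. (2)}, 140:685--701, 1994.
\newblock Erratum: 142:425--426, 1995.

\bibitem[Far77]{Far}
F.~T. Farrell.
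\newblock The nonfiniteness of Nil.
\newblock {\em Proc. Amer. Math. Soc.}, 65(2):215--216, 1977.

\bibitem[GKM08]{GKM}
J.~Grunewald, J.~R. Klein, and T.~Macko.
\newblock Operations on the A-theoretic nil-terms.
\newblock {\em J. Topol.}, 1:317--341, 2008.
\newblock All statements are quoted from arXiv:math/0702580.

\bibitem[Gra76]{Gra}
D.~Grayson.
\newblock Higher algebraic $K$-theory. II (after Daniel Quillen).
\newblock In {\em Lecture Notes in Math.} 551, pages 217--240. Springer, 1976.

\bibitem[Hes07]{Hes}
L.~Hesselholt.
\newblock On the Whitehead spectrum of the circle.
\newblock arXiv:0710.2823, 2007.

\bibitem[HKV$^+$01]{HKV}
T.~H\"uttemann, J.~R. Klein, W.~Vogell, F.~Waldhausen, and B.~Williams.
\newblock The ``fundamental theorem'' for the algebraic $K$-theory of spaces. I.
\newblock {\em J. Pure Appl. Algebra}, 160(1):21--52, 2001.

\bibitem[Kas82]{Kas}
C.~Kassel.
\newblock La $K$-th\'eorie stable.
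\newblock {\em Bull. Soc. Math. France}, 110:381--416, 1982.

\bibitem[KK24]{KK}
D.~Kirstein and C.~Kremer.
\newblock A twisted Bass--Heller--Swan decomposition for localising invariants.
\newblock arXiv:2410.22877, 2024.

\bibitem[KW08]{KW}
J.~R. Klein and E.~B. Williams.
\newblock The ``fundamental theorem'' for the algebraic $K$-theory of spaces. III. The nil-term.
\newblock {\em Proc. Amer. Math. Soc.}, 136(9):3025--3033, 2008.

\bibitem[Lod98]{Lod}
J.-L. Loday.
\newblock {\em Cyclic homology}.
\newblock Springer, Berlin, second edition, 1998.

\bibitem[LT23]{LT}
M.~Land and G.~Tamme.
\newblock $K$-theory and pushouts.
\newblock arXiv:2304.12812, 2023.

\bibitem[Nee92]{Nee}
A.~Neeman.
\newblock The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 25:547--566, 1992.

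\bibitem[Qui73]{Qui}
D.~Quillen.
\newblock Higher algebraic $K$-theory. I.
\newblock In {\em Lecture Notes in Math.} 341, pages 85--147. Springer, 1973.

\bibitem[Sos22]{Sos}
V.~Sosnilo.
\newblock $\mathbb{A}^1$-invariance of localizing invariants.
\newblock arXiv:2211.05602, 2022.

\bibitem[Tod62]{Tod}
H.~Toda.
\newblock {\em Composition methods in homotopy groups of spheres}.
\newblock Ann. of Math. Stud. 49. Princeton Univ. Press, 1962.

\bibitem[Wal78]{Wal78}
F.~Waldhausen.
\newblock Algebraic $K$-theory of topological spaces. I.
\newblock In {\em Proc. Sympos. Pure Math.} XXXII, Part 1, pages 35--60. Amer. Math. Soc., 1978.

\bibitem[Wal79]{Wal79}
F.~Waldhausen.
\newblock Algebraic $K$-theory of topological spaces. II.
\newblock In {\em Lecture Notes in Math.} 763, pages 356--394. Springer, 1979.

\bibitem[Wal85]{Wal85}
F.~Waldhausen.
\newblock Algebraic $K$-theory of spaces.
\newblock In {\em Lecture Notes in Math.} 1126, pages 318--419. Springer, 1985.

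\bibitem[Wal87]{Wal87}
F.~Waldhausen.
\newblock Algebraic $K$-theory of spaces, concordance, and stable homotopy theory.
\newblock In {\em Algebraic topology and algebraic $K$-theory}, Ann. of Math. Stud. 113, pages 392--417. Princeton Univ. Press, 1987.

\end{thebibliography}

\end{document}
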